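# Sharp high-probability guarantees for randomized online algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komm, Královič, Královič and Mömke showed that, for symmetric opt-bounded online problems, an algorithm that is $r$-competitive in expectation can be made $(1+\varepsilon)r$-competitive with high probability. Under the same hypotheses we remove $\varepsilon$ and determine the optimal second-order term. We construct one algorithm that, for every input and every $\delta\le 1/2$, pays at most
$$r\cdot\mathrm{OPT}+O\big(\sqrt{\mathrm{OPT}\,\ln(1/\delta)}+\ln(1/\delta)\big)$$
with probability $1-\delta$. The leading constants are explicit and are optimal over this class of problems. The square-root term is necessary already for paging. The method is to restart the given algorithm at random thresholds of its own loss.

## 1. Introduction

### 1.1 Setting

We use the model of Komm, Královič, Královič and Mömke [12]. An online problem has a set of states. In each state, each request has a nonempty set of feasible answers. An answer has a finite nonnegative cost (or profit) and determines the next state. Let $\mathrm{OPT}_q(x)$ be the optimal offline value of the request sequence $x$ from state $q$. As in [12], optima are attained and the adversary is oblivious.

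The problem is *symmetric* if every state may be the initial state. It is *opt-bounded* with constant $B$ if
$$|\mathrm{OPT}_q(x)-\mathrm{OPT}_{q'}(x)|\le B\qquad\text{for all }q,q',x.$$
Examples are paging, metrical task systems, and $k$-server on bounded metrics.

Write $\mathrm{ALG}$ for the value obtained by an algorithm and $\mathrm{Reg}=|\mathrm{ALG}-\mathrm{OPT}|$ for its regret. We are given a randomized online algorithm $\mathcal A$ such that, for every initial state and input,
$$\mathbb E[\mathrm{Reg}]\le\rho\,\mathrm{OPT}+\alpha. \tag{1}$$
This is $r$-competitiveness in expectation, with $\rho=r-1$ for minimization and $\rho=1-1/r$ for maximization. Put
$$\kappa=\alpha+(\rho+3)B.$$
We assume $\kappa>0$, increasing $\alpha$ if necessary.

### 1.2 Previous results

The main theorem of [12] concerns symmetric opt-bounded minimization problems. For each fixed $\varepsilon>0$ it gives an algorithm that is *$(1+\varepsilon)r$-competitive with high probability*. This means that for each $\beta\ge1$ there is an $\alpha'$ such that
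$$\Pr[\mathrm{ALG}\ge(1+\varepsilon)r\,\mathrm{OPT}+\alpha']\le(2+\mathrm{OPT})^{-\beta}. \tag{2}$$
The same paper shows that neither hypothesis can simply be dropped, and its 2022 journal version also treats maximization.

I know of no later improvement, and the recent paper [3] still cites this as the general transformation. Other work on tails in competitive analysis concerns particular problems, such as ski rental, bidding, TCP acknowledgment and matching [3, 5, 7, 14].

For prediction with $N$ experts, $T$ rounds and switching cost $c$, Altschuler and Talwar [2] obtained regret $O(\sqrt{cT\ln N\,\ln(1/\delta)})$ with probability $1-\delta$. Their algorithm depends on $\delta$, and they asked for one that does not.

### 1.3 New results

Theorems 1 and 2 assume a symmetric opt-bounded problem and an algorithm satisfying (1). No bound on the cost of a single request is needed.

**Theorem 1 (main theorem).** There is one online algorithm such that, for every initial state, every input and every $z\ge0$,
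$$\Pr\Big[\sqrt{\mathrm{Reg}}>\sqrt{\rho\,\mathrm{OPT}}+\sqrt\kappa\,(\sqrt z+28)\Big]\le e^{-z}.$$

For minimization, this says that with probability at least $1-e^{-z}$,
$$\mathrm{ALG}\le r\,\mathrm{OPT}+2(\sqrt z+28)\sqrt{\kappa(r-1)\mathrm{OPT}}+\kappa(\sqrt z+28)^2 .$$
Taking $z=\beta\ln(2+\mathrm{OPT})$ replaces the linear loss $\varepsilon r\,\mathrm{OPT}$ in (2) by $O(\sqrt{\mathrm{OPT}\log\mathrm{OPT}})$. In particular, this one algorithm satisfies (2) for all $\varepsilon$ at once. For each fixed $\varepsilon$, its failure probability is exponentially small in $\mathrm{OPT}$.

Like the algorithm of [12], it computes the optimum of each input prefix. Part (b) of the next theorem avoids this.

**Theorem 2 (exponential moments).** Let $0<\eta<1/\kappa$.

(a) There is an online algorithm with
$$\mathbb E\,e^{\eta\,\mathrm{Reg}}\le\frac1{1-\eta\kappa}\exp\Big(\frac{\eta\rho\,\mathrm{OPT}}{1-\eta\kappa}\Big).$$

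(b) For minimization, there is an online algorithm that uses only $\mathcal A$ and optimal answers to single requests, and satisfies
$$\mathbb E\,e^{\eta\,\mathrm{ALG}}\le\frac1{1-\eta\kappa}\exp\Big(\frac{\eta r\,\mathrm{OPT}}{1-\eta\kappa}\Big).$$

With $\eta\kappa=\varepsilon/(1+\varepsilon)$, part (b) and Markov's inequality give
$$\Pr[\mathrm{ALG}\ge(1+\varepsilon)r\,\mathrm{OPT}+t]\le(1+\varepsilon)\exp\Big(-\frac{\varepsilon t}{(1+\varepsilon)\kappa}\Big).$$

The next theorem shows that Theorem 1 becomes false if $+28$ is replaced by $-2$. It also shows that Theorem 2(a) is attained in the limit, including its prefactor.

**Theorem 3 (sharpness).** Fix $\rho,\alpha,T>0$. There are finite symmetric minimization problems $P_N$, opt-bounded with constants $B_N\to0$, each having an algorithm that satisfies (1). They have the following properties as $N\to\infty$.

(a) For fixed $z\ge4$ and large $N$, every online algorithm has an input with $\mathrm{OPT}=T+o(1)$ and
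$$\Pr\Big[\sqrt{\mathrm{Reg}}>\sqrt{\rho\,\mathrm{OPT}}+\sqrt\kappa\,(\sqrt z-2)\Big]>e^{-z}.$$

(b) For fixed $0<\eta<1/\alpha$, every online algorithm has an input with $\mathrm{OPT}=T+o(1)$ on which $\mathbb E\,e^{\eta\,\mathrm{Reg}}$ is at least $1-o(1)$ times the bound in Theorem 2(a).

I do not claim that the number 28, or the coefficient of $B$ in $\kappa$, is optimal.

The square-root term is also needed for a natural problem. Let $H_k=\sum_{j\le k}1/j$ and $v_k=\sum_{j\le k}\frac1j(1-\frac1j)$. Paging with cache size $k$ has algorithms that are $H_k$-competitive in expectation [1, 13].

**Theorem 4 (paging).** Fix $k\ge2$, and let $z_m\to\infty$ with $z_m=o(m)$. Every randomized paging algorithm has inputs on $k+1$ pages with $\mathrm{OPT}=m+1$ and
$$\Pr\Big[\mathrm{ALG}\ge H_k\,\mathrm{OPT}+\sqrt{2v_k\,z_m\,\mathrm{OPT}}\Big]\ge e^{-(1+o(1))z_m}.$$

Taking $z_m=\frac12\ln m$ shows that (2) is false with $\varepsilon=0$. Together with Theorem 1, it shows that for each fixed $k\ge 2$ the optimal high-probability guarantee for paging, in the sense of (2), is
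$$H_k\,\mathrm{OPT}+\Theta\big(\sqrt{\mathrm{OPT}\log\mathrm{OPT}}\big).$$

Finally, when states can be changed at bounded cost, the method preserves the expected cost on each individual input, up to lower-order terms. Say that a minimization problem has *diameter at most $D$* if the following holds for all states $q,q'$ and every request: for each answer in $q'$, some answer in $q$ has the same successor state and costs at most $D$ more. A metrical task system on a metric of diameter $D$ is an example.

**Theorem 5.** Let $\mathcal A$ be any randomized online algorithm with finite expected costs, for a problem of diameter at most $D$, where $D>0$. There is an online algorithm such that, for every input and every $z\ge0$,
$$\Pr\Big[\sqrt{\mathrm{ALG}}>\sqrt\mu+\sqrt{2D}\,(\sqrt z+28)\Big]\le e^{-z},$$
where $\mu$ is the expected cost of $\mathcal A$ on that input.

**Theorem 6.** Consider $N\ge2$ experts, $T$ rounds, oblivious losses in $[0,1]$, and switching cost $c\ge1$. There is one algorithm whose regret, including switching costs, is
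$$O\big(\sqrt{cT\ln(N/\delta)}+c\ln(1/\delta)\big)$$
with probability $1-\delta$, for every $\delta\le1/2$.

For the combined objective of regret plus switching cost, this gives the $\delta$-independent algorithm sought in [2]. It also replaces the product $\ln N\cdot\ln(1/\delta)$ by a sum. The second term dominates only when the bound already exceeds $T$.

### 1.4 Method and credit

Restarting after a fixed amount of cost is the method of [12] and [2]. Heuristically, a restart every $C$ units of optimal cost adds overhead of order $\mathrm{OPT}/C$ and leaves fluctuations of order $\sqrt{C\cdot\mathrm{OPT}}$. These balance at $\mathrm{OPT}^{2/3}$.

We use random thresholds instead. An exponential threshold has density $\eta e^{-\eta\ell}$, which cancels the factor $e^{\eta\ell}$ in the exponential moment. What remains is *linear* in the loss of $\mathcal A$, so a bound on expectations suffices. Theorem 1 adapts the restart rate to the loss seen so far.

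Resampling at a rate proportional to one's own loss appears in the Shrinking Dartboard algorithm [10], and Poisson restarts are familiar in physics [8]. The potential in Section 3 is in the spirit of parameter-free learning [4]. The input in Theorem 4 is a randomized form of the classical paging adversary [9].

## 2. Restart schemes

Fix an input of length $n$. Time $s$ means the moment after request $s$.

A *restart scheme* has constants $K,J\ge0$ with $\kappa:=K+J>0$, deterministic *budgets* $0=u_0\le\dots\le u_n$, and a sequence of *runs*. The first run starts at time 0.

A run starting at time $s$ has random *loads* $0=L_s\le L_{s+1}\le\dots\le L_n$, which describe what would happen if it were never interrupted. It also has a random *threshold* $\theta\ge0$. The threshold and the loads are independent given the *past*, meaning everything determined by earlier runs.

The run is *interrupted* at the first $t$ with $L_t>\theta$, and the next run then starts at time $t$. If there is no such $t$, it is the last run. There are at most $n+1$ runs. The total loss $\Lambda$ is the sum of the contributions of the runs. We require:

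- **(H1)** $\mathbb E[L_t\mid\text{past}]\le u_t-u_s+K$ for all $t\ge s$.
- **(H2)** An interrupted run contributes at most $\theta+J$. The last run contributes at most $L_n$.

When discussing one run, we always condition on its past. For $w\ge0$, let $L(w)=L_t$, where $t$ is the largest index with $u_t-u_s\le w$. For $\ell\ge0$, let $\sigma(\ell)=u_t-u_s$, where $t$ is the first index with $L_t>\ell$. Put $\sigma(\ell)=\infty$ if there is no such index. Then
$$\mathbb E L(w)\le w+K,\qquad\qquad \sigma(\ell)\le w\iff \ell<L(w). \tag{3}$$

**Proposition 7.** Let $0<\eta<1/\kappa$ and $\psi=\eta/(1-\eta\kappa)$. If the thresholds are independent exponential variables of rate $\eta$, then
$$\mathbb E\,e^{\eta\Lambda}\le(\psi/\eta)\,e^{\psi u_n}.$$

*Proof.* Consider a run starting at time $s$, and put $U=u_n-u_s$. Let $\Lambda_s$ be the total contribution of this run and all later ones. We prove $\mathbb E\,e^{\eta\Lambda_s}\le(\psi/\eta)e^{\psi U}$ by downward induction on $s$. The case $s=n$ holds because $\psi\ge\eta$.

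Given the loads, the run is the last one with probability $e^{-\eta L_n}$. This case therefore contributes at most 1 to the expectation. Otherwise $\theta=\ell$ for some $\ell<L_n$, and we apply (H2) and the induction hypothesis:
$$
\begin{aligned}
\mathbb E\,e^{\eta\Lambda_s}
&\le1+\mathbb E\int_0^{L_n}\eta e^{-\eta\ell}\,e^{\eta(\ell+J)}\,\frac\psi\eta\, e^{\psi(U-\sigma(\ell))}\,d\ell\\
&=1+\psi e^{\eta J}\,\mathbb E\int_0^{L_n}e^{\psi(U-\sigma(\ell))}\,d\ell .
\end{aligned}
$$
Write $e^{\psi(U-\sigma)}=1+\int_\sigma^U\psi e^{\psi(U-w)}dw$. By (3), the last expectation equals
$$\mathbb EL_n+\int_0^U\psi e^{\psi(U-w)}\,\mathbb EL(w)\,dw,$$
and so is at most
$$U+K+\int_0^U\psi e^{\psi(U-w)}(w+K)\,dw=Ke^{\psi U}+\frac{e^{\psi U}-1}{\psi}.$$
Hence $\mathbb E\,e^{\eta\Lambda_s}\le e^{\eta J}(1+\psi K)e^{\psi U}$. Finally, $1+\psi K=(\psi/\eta)(1-\eta J)$ and $e^{\eta J}(1-\eta J)\le1$. ∎

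For other threshold distributions we use a comparison lemma. It gives a condition under which the deterministic load $L(w)=w+K$ is the worst case.

**Lemma 8.** Let $\theta$ have density $f$ on $[0,\infty)$. Let $F(\ell,v)=\int_v^\infty g(\ell,w)\,dw$ with $g\ge0$, and put $F(\ell,\infty)=0$. Suppose that $\ell\mapsto f(\ell)g(\ell,w)$ is nonincreasing for each $w>0$. Then
$$\mathbb E\,F(\theta,\sigma(\theta))\le\mathbb E\,F\big(\theta,(\theta-K)^+\big).$$

*Proof.* The function $Q_w(y)=\int_0^yf(\ell)g(\ell,w)\,d\ell$ is nondecreasing and concave. By Tonelli's theorem, (3) and Jensen's inequality,
$$\mathbb EF(\theta,\sigma(\theta))=\int_0^\infty\mathbb E\,Q_w(L(w))\,dw\le\int_0^\infty Q_w(w+K)\,dw=\mathbb EF\big(\theta,(\theta-K)^+\big).\qquad∎$$

## 3. One threshold rule for all confidence levels

**Proposition 9.** There is a threshold rule such that, for all $z\ge0$,
$$\Pr\Big[\Lambda>\big(\sqrt{u_n}+\sqrt\kappa\,(\sqrt z+28)\big)^2\Big]\le e^{-z}.$$
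For a run starting at time $s$, the rule uses only $K$, $J$, $u_s$ and the earlier thresholds.

The rest of this section proves the proposition. By scaling, assume $K+J=1$.

### The rule

Let $b(a)=\max\{a-10,\,1\}$. We keep an *account* $R$, initially 1. A run starting with account $R$ and budget $u=u_s$ draws a level $Y\ge R+J$ with hazard rate
$$\eta(y)=\frac{b(\sqrt y-\sqrt u)+1}{\sqrt y}.$$
That is, $S(y):=\Pr[Y>y]=\exp(-\int_{R+J}^y\eta)$ for $y\ge R+J$. The threshold is $\theta=Y-R-J$. If the run is interrupted, the account becomes $Y$. By (H2), the runs interrupted so far always contribute at most $R-1$ in total.

The hazard rate of $\sqrt Y$ is $2(b+1)\ge4$. Therefore
$$\mathbb E\big[\sqrt Y-\sqrt{y_0}\,\big|\,Y>y_0\big]\le\tfrac14\qquad(y_0\ge R+J). \tag{4}$$

### The potential

Let $G(a)=\int_0^a2b$. Thus $G(a)=2a$ for $a\le11$, and $G(a)=(a-10)^2+21$ for $a\ge11$. Define
$$\Phi(y,v)=\sqrt y\;e^{G(\sqrt y-\sqrt v)},\qquad\Phi(y,\infty)=0.$$
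Call a run *low* if $\sqrt R-\sqrt u<20$ at its start.

**Lemma 10.** Every run satisfies
$$\mathbb E\,\Phi\big(Y,u+\sigma(\theta)\big)\le\Phi(R,u)+12e^{142}\cdot\mathbf 1[\text{the run is low}].$$

*Proof.* In this proof write $x=\sqrt y$ and $W=\sqrt u$. Note that $x\ge1$.

**Step 1: reduction to a deterministic path.** We have $\Phi(y,v)\to0$ as $v\to\infty$. For $v>u$, the density of $Y$ multiplied by $-\partial_v\Phi(y,v)$ equals
$$\frac{\big(b(x-W)+1\big)\;b(x-\sqrt v)\;S(x^2)\;e^{G(x-\sqrt v)}}{\sqrt v}.$$
This function of $x$ is continuous and piecewise smooth. Since $0\le b'\le1$ and $b\ge1$, its logarithmic derivative is at most
$$\tfrac12+1-2\big(b(x-W)+1\big)+2b(x-\sqrt v)\le-\tfrac12 .$$
So Lemma 8 applies to $F(\ell,v)=\Phi(R+J+\ell,\,u+v)$. As $\theta-K=Y-R-1$, it gives
$$\mathbb E\,\Phi(Y,u+\sigma(\theta))\le\mathbb E\,\varphi(Y),\qquad\text{where }\varphi(y):=\Phi\big(y,\;u+(y-R-1)^+\big).$$
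Note that $\varphi(R)=\Phi(R,u)$.

**Step 2: derivatives.** Put $y_1=R+1$, $w=\sqrt{u+(y-y_1)^+}$ and $a=x-w$. Primes denote derivatives in $y$. Then
$$(\ln\varphi)'=\frac1{2y}+\frac{b(a)}x\le\eta(y)\qquad(R<y<y_1), \tag{5}$$
$$\nu(y):=-(\ln\varphi)'=\frac{b(a)}w-\frac{b(a)}x-\frac1{2y}=\frac{a\,b(a)}{xw}-\frac1{2y}\qquad(y>y_1). \tag{6}$$
For $y>y_1$ we have $ax/w=a+a^2/w\ge a$, so
$$\frac{d\varphi}{dx}=e^{G(a)}\Big(1-2b(a)\frac{ax}w\Big)\le e^{G(a)}\big(1-2a\,b(a)\big)\le1.$$
For the last inequality, the expression is nonpositive when $a\ge\frac12$, and it equals $e^{2a}(1-2a)\le 1$ otherwise. Together with (4), this gives
$$\mathbb E[\varphi(Y)\mid Y>y_0]\le\varphi(y_0)+\tfrac14\qquad(y_0\ge y_1). \tag{7}$$

**Step 3: low runs.** On $(R,y_1)$ we have $a\le21$. Since $G(21)=142$ and $b(21)=11$,
$$0\le\varphi'=e^{G(a)}\Big(\frac1{2x}+b(a)\Big)\le11.5\,e^{142}.$$
By (7), $\mathbb E\varphi(Y)\le\varphi(y_1)+\frac14\le\varphi(R)+12e^{142}$.

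**Step 4: the other runs.** Put $X=\sqrt{y_1}$ and $a_1=X-W\ge20$. For $y\ge R$ we now have $\eta(y)=1-(W+9)/x$, which is increasing. Let $\eta_1=\eta(y_1)=(a_1-9)/X$. For $y\ge y_1$ define
$$p(y)=\frac{S(y)\varphi(y)}{S(y_1)\varphi(y_1)},\qquad\text{so that}\quad p'=-(\eta+\nu)p.$$
We claim that
$$\int_{y_1}^\infty\eta p\le1-\eta_1. \tag{8}$$

Let $y_2=y_1+2W+1$ and $p_2=p(y_2)$. On $(y_1,y_2)$, the variable $w$ increases from $W$ to $W+1$. Since $x^2-X^2=w^2-W^2$ and $X\ge W$, we have $0\le x-X\le w-W\le1$. Hence, on this interval,
$$a\ge a_1-1,\qquad b(a)\ge a_1-11,\qquad\eta\le\frac{a_1-8}x.$$
Put $\gamma=(a_1-7)/(W+1)$. Using (6), $w\le x$ and $a_1\ge20$, we obtain
$$\nu\ge\frac{(a_1-1)(a_1-11)-\frac12}{x(W+1)}\ge\frac{(a_1-7)(a_1-8)}{x(W+1)}\ge\gamma\eta .$$
It follows that
$$\int_{y_1}^{y_2}\eta p\le\frac1{1+\gamma}\int_{y_1}^{y_2}(\eta+\nu)p=\frac{1-p_2}{1+\gamma}.$$

Next, $\eta\ge(b(a)+1)/x$, so (6) gives $\eta+\nu\ge b(a)/w$. As $\int_{y_1}^{y_2}dy/w=2$,
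$$p_2\le e^{-2(a_1-11)}\le\frac1{a_1-7}.$$
By (7) and $\varphi(y_1)\ge X$, we also have $\int_{y_2}^\infty\eta p\le p_2+\frac1{4X}$.

Add the two integrals, and use $\frac\gamma{1+\gamma}=\frac{a_1-7}{X-6}\ge\frac{a_1-7}X$:
$$\int_{y_1}^\infty\eta p\le1-(1-p_2)\frac{\gamma}{1+\gamma}+\frac1{4X}\le1-\frac{a_1-8}X+\frac1{4X}\le1-\eta_1.$$
This proves (8).

By (5), $\varphi(R+J)\le e^{\eta_1J}\varphi(R)$. Also by (5), $S\varphi$ is nonincreasing on $[R+J,y_1]$, an interval of length $K$. Therefore
$$
\begin{aligned}
\mathbb E\varphi(Y)&=\int_{R+J}^{y_1}\eta S\varphi+S(y_1)\varphi(y_1)\int_{y_1}^\infty\eta p\\
&\le e^{\eta_1J}\varphi(R)\,(\eta_1K+1-\eta_1)\\
&=e^{\eta_1J}(1-\eta_1J)\,\varphi(R)\;\le\;\varphi(R).\qquad∎
\end{aligned}
$$

**Lemma 11.** Assume only (H1), and let $\bar U$ be the final budget. For $d\ge11$,
$$\Pr\big[\text{some run starts with }\sqrt R\ge\sqrt{\bar U}+d\big]\le e^{172-(d-10)^2}.$$

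*Proof.* Call a low run *long* if $\sqrt Y\ge\sqrt R+1$. In a low run, the hazard rate of $\sqrt Y$ below $\sqrt R+1$ is at most 24. So, given its past, a low run is long with probability at least $e^{-24}$.

The starting values $\sqrt R$ of the long low runs lie in $[1,\sqrt{\bar U}+20)$ and differ pairwise by at least 1. There are thus at most $\sqrt{\bar U}+20$ such runs. Hence the expected number of low runs is at most $e^{24}(\sqrt{\bar U}+20)$.

Let $\Phi_i$ be the value of $\Phi(R,u)$ at the start of run $i$, and let $\Phi_i=0$ if there is no such run. The initial value is $\Phi(1,0)=e^2$. Let $\tau$ be the first $i$ such that run $i$ either does not exist or starts with $\sqrt R\ge\sqrt{\bar U}+d$. This is a bounded stopping time. Summing Lemma 10 up to $\tau$ gives
$$\mathbb E\Phi_\tau\le e^2+12e^{166}(\sqrt{\bar U}+20)\le e^{172}(\sqrt{\bar U}+1).$$
On the event in the lemma, $\Phi_\tau\ge(\sqrt{\bar U}+1)e^{(d-10)^2}$. Markov's inequality finishes the proof. ∎

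### Proof of Proposition 9

It remains to control the last run. Put $U=u_n$ and $h=\sqrt U+10$. For the analysis only, append a step $n+1$ with $u_{n+1}=U+h$. Give every run starting by time $n$ the load $L_{n+1}=L_n+h$. This preserves (H1) and changes nothing up to time $n$. The new final budget $\bar U=U+h$ satisfies $\sqrt{\bar U}\le\sqrt U+4$.

Let $R$ be the account of the last real run, and put $R^*=R+J+L_n$. Then $\Lambda\le R^*$ by (H2). Given the execution up to time $n$, the level $Y$ of this run has its original law conditioned on $Y\ge R^*$.

Writing $b=b(\sqrt y-\sqrt u)$, we have $\sqrt y\le b+h\le h(b+1)$. So the hazard rate of $Y$ is at least $1/h$. With conditional probability at least $1-e^{-1}\ge\frac12$, we therefore have $Y<R^*+h$. In that case the run is interrupted at step $n+1$, and a new run starts with account $Y\ge\Lambda$.

Apply Lemma 11 to the extended scheme with $d=\sqrt z+24$:
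$$\Pr\big[\Lambda>(\sqrt U+\sqrt z+28)^2\big]\le2e^{172-(\sqrt z+14)^2}\le e^{-z}.\qquad∎$$

## 4. Proofs of the upper bounds

Fix an initial state $q_0$ and an input $x_1,\dots,x_n$. Let $o_t=\mathrm{OPT}_{q_0}(x_1,\dots,x_t)$, which is nondecreasing in $t$. A *greedy* answer is an optimal answer to the current request alone.

**Lemma 12.** In an opt-bounded problem, for every state $q$ and all $s\le t$,
$$\big|\mathrm{OPT}_q(x_{s+1},\dots,x_t)-(o_t-o_s)\big|\le B.$$

*Proof.* Consider minimization, and write $x'=(x_{s+1},\dots,x_t)$. Cutting an optimal solution for the first $t$ requests at time $s$ gives a state $q'$ with $o_t\ge o_s+\mathrm{OPT}_{q'}(x')$. Extending an optimal solution for the first $s$ requests gives a state $q''$ with $o_t\le o_s+\mathrm{OPT}_{q''}(x')$. For maximization both inequalities are reversed. In either case, $o_t-o_s$ lies between two numbers that are within $B$ of $\mathrm{OPT}_q(x')$. ∎

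### Theorems 1 and 2(a)

A run starting at time $s$ launches a fresh copy of $\mathcal A$ from the current state, which symmetry permits. Let $V_t$ be the value this copy obtains on requests $s+1,\dots,t$. Define
$$\Delta_t=\pm\big(V_t-(o_t-o_s)\big),\qquad L_t=\max_{s\le t'\le t}\Delta_{t'},\qquad u_t=\rho\,o_t,$$
with sign $+$ for minimization and $-$ for maximization.

On request $t$, the algorithm computes the answer proposed by the copy and the resulting $L_t$. If $L_t\le\theta$, it gives that answer. Otherwise it answers greedily and starts a new run. With either threshold rule, this is an online algorithm.

The contribution of a run that serves requests $s+1,\dots,t$ is $\pm(\text{actual value}-(o_t-o_s))$. These contributions sum to $\Lambda=\mathrm{Reg}$.

*(H1).* On requests $t'+1,\dots,t$, the copy cannot beat the optimum from its state at time $t'$. So Lemma 12 gives $\Delta_t-\Delta_{t'}\ge-B$, and hence $L_t\le\Delta_t+B$. By (1) and Lemma 12,
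$$\mathbb E\Delta_t\le\rho(o_t-o_s+B)+\alpha+B.$$
Thus (H1) holds with $K=\alpha+(\rho+2)B$.

*(H2).* By Lemma 12, a greedy answer adds at most $B$ to the contribution. A run interrupted at $t$ therefore contributes at most $\Delta_{t-1}+B\le\theta+B$. The last run contributes $\Delta_n\le L_n$. Thus (H2) holds with $J=B$.

We have $K+J=\alpha+(\rho+3)B$ and $u_n=\rho\,\mathrm{OPT}$. Proposition 9 gives Theorem 1, and Proposition 7 gives Theorem 2(a). ∎

### Theorem 2(b)

Let $m_t=(\mathrm{OPT}_{q_0}(x_t)-B)^+$ and $M_t=\sum_{i\le t}m_i$. In every state, each answer to $x_t$ costs at least $m_t$, and a greedy answer costs at most $m_t+2B$. In particular, $o_t-o_{t-1}\ge m_t$.

Use runs as above, with exponential thresholds and
$$L_t=V_t-(M_t-M_s),\qquad u_t=r\,o_t-M_t,\qquad\Lambda=\mathrm{ALG}-M_n .$$
The loads and budgets are nondecreasing. By (1) and Lemma 12, (H1) holds with $K=\alpha+rB$. Condition (H2) holds with $J=2B$. Again $K+J=\kappa$.

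Exponential thresholds do not use the budgets, so the algorithm never computes $o_t$. By Proposition 7 and $\eta\le\psi$,
$$\mathbb E\,e^{\eta\,\mathrm{ALG}}\le\frac\psi\eta\,e^{\eta M_n+\psi(r\,\mathrm{OPT}-M_n)}\le\frac\psi\eta\,e^{\psi r\,\mathrm{OPT}}.\qquad∎$$

### Theorem 5

Now let $m_t=\inf_q\mathrm{OPT}_q(x_t)$ and $M_t=\sum_{i\le t}m_i$. A greedy answer costs at most $m_t+D$. Let $\mu_t$ be the expected cost of $\mathcal A$ on the first $t$ requests, and put $u_t=\mu_t-M_t$. These budgets are nondecreasing, and $u_t$ depends only on the first $t$ requests.

A run starting at time $s$ simulates a fresh copy of $\mathcal A$ from $q_0$ on the *whole* input so far. It serves request $s+1$ so as to reach the copy's state, paying at most $D$ more than the copy, and then follows the copy. On the request where it is interrupted, it answers greedily instead.

Let $V_t$ be the copy's cost on requests $s+1,\dots,t$. For $t>s$, put $L_t=D+V_t-(M_t-M_s)$. Then $\mathbb EL_t=u_t-u_s+D$. So (H1) and (H2) hold with $K=J=D$ and $\Lambda=\mathrm{ALG}-M_n$.

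Put $\omega=\sqrt{2D}(\sqrt z+28)$. By Proposition 9, with probability at least $1-e^{-z}$,
$$\mathrm{ALG}\le M_n+\big(\sqrt{\mu-M_n}+\omega\big)^2\le(\sqrt\mu+\omega)^2.\qquad∎$$

### Theorem 6

There is an algorithm $\mathcal A$ whose expected total cost $\mu$, including switches, is at most $L^*+\Gamma$. Here $L^*\le T$ is the loss of the best expert and $\Gamma=O(\sqrt{cT\ln N})$; see [10, 11] and [2, §1.1].

Let $u_t$ be the expected cost of $\mathcal A$ in the first $t$ rounds. A run starting at time $s$ follows a fresh copy of $\mathcal A$ simulated from round 1. For $t>s$, its load $L_t$ is $c$ plus the copy's cost in rounds $s+1,\dots,t$. An interruption is detected only after its round has been played, and that round costs at most $1+c$. So (H1) and (H2) hold with $K=c$, $J=1+c$, and $\Lambda$ equal to the total cost.

Put $\omega=\sqrt{3c}\,(\sqrt{\ln(1/\delta)}+28)$. By Proposition 9, with probability at least $1-\delta$,
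$$\Lambda-L^*\le\Gamma+2\omega\sqrt{T+\Gamma}+\omega^2\le2\Gamma+2\omega\sqrt T+2\omega^2 .$$
This is the stated bound. ∎

## 5. Proofs of the lower bounds

### Theorem 3

**The problem.** For $N\ge2$, put $\beta=\alpha/(N+1)$ and $\tau=\beta/\rho$. A state consists of a mode, *safe* or *lost*, and a guess in $\{1,\dots,N\}$. Any state may be initial.

A request is an *attack* or a *probe*, with a label in $\{1,\dots,N\}$. It *matches* if its label equals the current guess.

- An attack costs $\tau$. If it matches, the mode becomes lost.
- A probe costs $\beta$ in the lost mode and 0 in the safe mode. If it matches, the mode then becomes safe.

A request that does not match leaves the mode unchanged. The answer to a request is the next guess, which may be chosen freely.

**Opt-boundedness.** From the second request on, an offline algorithm can match every probe and no attack. It then pays for at most two probes. So, from any state, an input with $a$ attacks has
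$$a\tau\le\mathrm{OPT}\le a\tau+2\beta. \tag{9}$$
We may take $B_N=2\beta\to0$, and hence $\kappa\to\alpha$.

**An algorithm satisfying (1).** Guess uniformly and independently. Each request after the first then matches independently with probability $1/N$. After the first request, the expected number of stretches spent in the lost mode is at most $1+a/N$. Given that such a stretch begins, it contains at most $N$ probes in expectation. Therefore
$$\mathbb E[\mathrm{Reg}]\le\beta+N\beta(1+a/N)=\alpha+\rho a\tau\le\alpha+\rho\,\mathrm{OPT}.$$

**The hard input.** Start in the lost mode, and let $m=\lfloor T/\tau\rfloor$. The input consists of $m+1$ blocks of $N^2$ probes, with one attack between consecutive blocks. All labels are independent and uniform. By (9), $\mathrm{OPT}=T+o(1)$, and $\mathrm{Reg}$ is within $2\beta$ of the total probe cost $Z_N$.

For *every* online algorithm, the requests match independently with probability $1/N$. So the law of $Z_N$ does not depend on the algorithm.

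The probability that some block has no match is at most $(m+1)e^{-N}\to0$. Up to this error, $Z_N$ is $\beta$ times a sum of $1+\mathrm{Bin}(m,1/N)$ independent geometric variables of mean $N$. Since $m/N\to\rho T/\alpha$, the variable $Z_N$ converges in law to a sum $Z$ of $1+\mathrm{Poisson}(\rho T/\alpha)$ independent exponential variables of mean $\alpha$. Thus
$$\mathbb E\,e^{\eta Z}=\frac1{1-\eta\alpha}\exp\Big(\frac{\eta\rho T}{1-\eta\alpha}\Big)\qquad(\eta<1/\alpha). \tag{10}$$
Fatou's lemma gives $\liminf\mathbb E\,e^{\eta Z_N}\ge\mathbb E\,e^{\eta Z}$. Averaging over the inputs proves (b).

Formula (10) is also the moment generating function of $(\sqrt{\rho T}+\sqrt\alpha\,\xi_1)^2+\alpha\xi_2^2$, where $\xi_1,\xi_2$ are independent centered Gaussians of variance $\frac12$. So $Z$ has this law. For $d=\sqrt z-2\ge0$,
$$\Pr\big[\sqrt Z>\sqrt{\rho T}+d\sqrt\alpha\big]\ge\Pr[\xi_1>d]\ge\frac{e^{-(d+1)^2}}{\sqrt\pi}>e^{-(d+2)^2}=e^{-z}.$$
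The law of $Z$ is continuous. So for large $N$ the strict inequality persists with $\mathrm{Reg}$, $\mathrm{OPT}$ and $\kappa$ in place of $Z$, $T$ and $\alpha$, uniformly over algorithms. Averaging over the inputs proves (a). ∎

### Theorem 4

Use $k+1$ pages. First request the page $p_0$ that is missing from the initial cache. Then play $m$ phases.

At the start of phase $i$, only $p_{i-1}$ is marked. The phase has rounds $j=k,k-1,\dots,1$. In round $j$, request all marked pages, and then request and mark a uniformly random one of the $j$ unmarked pages. Let $p_i$ be the last page marked.

Each phase requests all $k+1$ pages, so $\mathrm{OPT}\ge m+1$. Evicting $p_{i+1}$ when loading $p_i$ attains this value. Thus $\mathrm{OPT}=m+1$.

At the start of round $j$, some page is missing from the online cache. Conditional on the past, that page is requested in the round with probability 1 if it is marked, and with probability $1/j$ otherwise. So the round costs at least 1 with conditional probability at least $1/j$.

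It follows that $\mathrm{ALG}$ stochastically dominates $1+\sum_{i=1}^mX_i$. Here the $X_i$ are independent, and each is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1k$. Each $X_i$ has mean $H_k$ and variance $v_k>0$.

We use the classical moderate deviation theorem [6, Theorem 3.7.1]. For bounded i.i.d. variables of variance $v>0$, if $t_m/\sqrt m\to\infty$ and $t_m/m\to0$, then
$$\ln\Pr\Big[\sum_{i\le m}(X_i-\mathbb EX_i)\ge t_m\Big]=-(1+o(1))\frac{t_m^2}{2vm}.$$
Apply it with $t_m=H_k-1+\sqrt{2v_kz_m(m+1)}$. This gives the claimed probability for the random input. By averaging, it holds for some fixed input. ∎
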